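\documentclass[a4paper,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{d}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caK}{{\mathcal K}}

\begin{document}

\title{A Glansdorff--Prigogine decomposition for nonlinear diffusions\\ arbitrarily far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a diffusing density, the excess entropy production of Glansdorff and Prigogine is the decay rate of a local free energy. Maes and Neto\v{c}n\'y gave a sufficient condition for its positivity. We show that for scalar mobilities positivity holds under every driving only if the mobility is exponential in the chemical potential. For boundary driving we give a necessary and sufficient condition, which is the same in all dimensions.

We then remove the need for a condition, by comparing the density with the whole family of steady states obtained from a common shift of the reservoir potentials. For arbitrary bulk and boundary driving and general matrix mobilities, the entropy production splits into two non-negative parts. The excess part is the decay rate of a local convex functional, which vanishes exponentially fast. The splitting coincides with the original one whenever the earlier condition holds, and it yields a Clausius (in)equality.

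The same family bounds the nonlocal nonequilibrium free energy from above and from below by local functionals. For symmetric exclusion in any container, that free energy lies between the local equilibrium one and $\cosh^2(\Delta\mu/4)$ times it.
\end{abstract}
\maketitle

\section{Stability of a driven fluid}\label{intro}

Consider a fluid that is kept out of equilibrium by reservoirs at its walls or by a force in its bulk, and disturb its density. Without driving, the entropy production would be the rate at which a free energy decreases, and that settles stability. With driving, part of the entropy production only serves to maintain the currents. Glansdorff and Prigogine proposed to subtract that part and to use the positivity of the remaining excess $\delta^2\EP$ as a stability criterion \cite{gp}. The criterion is known not to be necessary \cite{fox}, and it fails in very simple situations.

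Take the heat equation on $[0,1]$ for an energy density $\rho>0$, with potential $\mu=-1/\rho$ and mobility $\chi=\rho^2$. The steady profile $\rho^s$ is linear. Write $\rho=\rho^se^f$ with $f(0)=f(1)=0$. The excess, whose definition is recalled in Section \ref{rem}, becomes after partial integration
\begin{equation}\label{heat}
\delta^2\EP=\int_0^1\rho'\Big(\frac1{\rho^s}-\frac1\rho\Big)'\id x
=\int_0^1\Big[f'^2-2\,(e^f-1-f)\,\big((\log\rho^s)'\big)^2\Big]\id x .
\end{equation}
Multiplying any nonzero $f\ge0$ by a large number makes this negative, however small the nonzero temperature difference. Yet the steady state attracts every profile. Two questions follow: when exactly is the excess positive, and is there a better subtraction that always works?

Maes and Neto\v{c}n\'y \cite{mn} showed for nonlinear diffusions that $\delta^2\EP=-\id\caG/\id t$ for a local free energy $\caG$. Under a gradient condition, satisfied by the zero range process, they found that both the excess and the house-keeping part are non-negative, as in the Hatano--Sasa decomposition \cite{hs}. A Clausius inequality follows. Bodineau, Lebowitz, Mouhot and Villani \cite{blmv} constructed local Lyapunov functionals for drifts of zero range type and for isotropic nonlinear diffusion without drift, with exponential decay for the porous medium equation. Related entropies for nonlinear Fokker--Planck equations in the whole space are classified in \cite{acm}.

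For general driven systems two other routes are known. One uses the nonequilibrium free energy $\caF$ of macroscopic fluctuation theory \cite{mft,bgjl,relax}. It is always monotone, but it is generically nonlocal and is known explicitly for few models. The other defines the excess by a minimization that must be solved anew for each profile \cite{clau,dsi,ykdi,kdyi}. That excess is non-negative, but it is not constructed as the decay rate of a state functional.

Here we obtain all the conclusions of \cite{mn}, with a local functional, without any condition on the driving. Section \ref{set} gives the set-up. Sections \ref{rem} and \ref{sharp} answer the first question. Section \ref{fam} introduces a family of steady states, and Section \ref{lyap} uses it for our main result, the answer to the second question. The Clausius relation follows in Section \ref{cl} and the bounds on $\caF$ in Section \ref{free}.

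One ingredient is borrowed from the theory of scalar conservation laws, where families of stationary solutions replace the constants in Kruzhkov's entropies \cite{ap,dal}. That idea, together with $L^1$ contraction, already suggests monotone functionals. What we add is their exact relation to the entropy production, and the choice of weights that gives a positive decomposition and two-sided bounds on $\caF$.

\section{Irreversible thermodynamics of one field}\label{set}

Let $V\subset\mathbb R^d$ be a bounded connected open set with smooth boundary. The density takes values in an open interval. On that interval the chemical potential $\mu$ is smooth with $\mu'>0$, and the mobility $\chi$ is a smooth, symmetric, positive definite matrix. The dynamics is
\begin{equation}\label{dyn}
\partial_t\rho+\nabla\cdot J=0,\qquad J=\chi(\rho)F,\qquad F=g-\nabla\mu(\rho),\qquad \mu(\rho)=\bar\mu\ \text{ on }\partial V .
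\end{equation}
The forcing $g(x)$ and the reservoir potential $\bar\mu(x)$ are smooth and otherwise arbitrary. A \emph{profile} is a smooth density on $\bar V$ that obeys the boundary condition. We often use $u=\mu(\rho)$ as the variable, and we write $\sigma(u)=\chi(\rho)$. Integrals without a domain are over $V$, and
\[
\|X\|^2=\int X\cdot\chi(\rho)X\,\id x
\]
always refers to the actual profile. The entropy production rate is $\EP=\int J\cdot F\,\id x=\|F\|^2$.

From Section \ref{fam} on we assume:
\begin{quote}
(H) The range of $\mu$ is $\mathbb R$, and the ratio of the largest to the smallest eigenvalue of $\chi$ is bounded.
\end{quote}
This concerns only the behavior of the material at extreme densities, and the second part is automatic for scalar $\chi$. It holds for the exclusion process, $\chi=\rho(1-\rho)$ and $\mu=\log[\rho/(1-\rho)]$. If it fails, as in \eqref{heat}, it can be restored by changing $\mu$ and $\chi$ outside a compact interval of densities. For $g=0$, by the maximum principle, this does not affect solutions that start in that interval.

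We use one standard fact on parabolic equations \cite{lsu,amann}. Consider $\partial_t\rho=\nabla\cdot[D(\rho)\nabla\rho-B(x,\rho)]$ with smooth coefficients, $D$ positive definite, and the above boundary condition. Every profile starts a unique solution that is continuous for $t\geq0$ and smooth on $\bar V$ for $t>0$. The solution continues as long as its values stay in a compact set of densities.

Our computations rest on one identity. Let $X(x,\lambda)$ be a vector field that is continuous together with its $x$-derivatives, and let $f$ be smooth and zero on $\partial V$. The divergence theorem for $\int_0^{f(x)}X(x,\lambda)\,\id\lambda$ gives
\begin{equation}\label{div}
\int X(x,f(x))\cdot\nabla f\,\id x=-\int\id x\int_0^{f(x)}(\nabla\cdot X)(x,\lambda)\,\id\lambda ,
\end{equation}
where the divergence is taken at fixed $\lambda$.

\section{The remainder in the Glansdorff--Prigogine decomposition}\label{rem}

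Let $\rho^s$ be a steady profile, with potential $u^s$, force $F^s$ and current $J^s$. Put $w=u-u^s$, so that $F-F^s=-\nabla w$. The decomposition is $\EP=\EP^{\rm hk}+\delta^2\EP$, with
\[
\EP^{\rm hk}=\int J\cdot F^s\,\id x,\qquad
\delta^2\EP=\int(J-J^s)\cdot(F-F^s)\,\id x=-\int J\cdot\nabla w\,\id x .
\]
As observed in \cite{mn}, the last form says that
\begin{equation}\label{G}
\delta^2\EP=-\frac{\id\caG}{\id t},\qquad
\caG[\rho]=\int\id x\int_{\rho^s(x)}^{\rho(x)}[\mu(m)-u^s(x)]\,\id m .
\end{equation}
Inserting $J=\chi(F^s-\nabla w)$ gives
\begin{equation}\label{two}
\delta^2\EP=\|\nabla w\|^2+R,\qquad \EP^{\rm hk}=\|F^s\|^2+R ,
\end{equation}
with the same remainder in both. By \eqref{div},
\begin{equation}\label{R}
R=-\int\nabla w\cdot\sigma(u^s+w)F^s\,\id x=\int\id x\int_0^{w(x)}\nabla\cdot\big[\sigma(u^s+\lambda)F^s\big]\,\id\lambda .
\end{equation}

The condition in \cite{mn} is that $\chi(\rho^s)^{-1}\chi(\rho)\nabla w$ be the gradient of a function vanishing on $\partial V$. It is used there to get $R=0$. Varying $w$ in \eqref{R} shows that $R$ vanishes for all profiles if and only if $\nabla\cdot[\sigma(u^s+\lambda)F^s]=0$ for all admissible $\lambda$. In words, \emph{every uniform shift $u^s+\lambda$ must again be stationary.}

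For a scalar mobility write $\sigma=e^{\ell}$. Then $\sigma(u^s+\lambda)F^s=e^{\ell(u^s+\lambda)-\ell(u^s)}J^s$. Since $\nabla\cdot J^s=0$,
\begin{equation}\label{b}
R=\int b(u^s,w)\,J^s\cdot\nabla u^s\,\id x,\qquad
b(a,y)=\int_0^ye^{\ell(a+\lambda)-\ell(a)}\big[\ell'(a+\lambda)-\ell'(a)\big]\id\lambda .
\end{equation}
For either sign of $y$ we have $b\le0$ when $\ell$ is concave and $b\ge0$ when $\ell$ is convex. Hence:

\emph{If the mobility is log-concave in the chemical potential and $J^s\cdot\nabla u^s\le0$, then $R\ge0$. Both parts in \eqref{two} are then non-negative for all profiles.}

The condition on $J^s$ is automatic for $g=0$. In one dimension it says that the current runs down the density gradient. For symmetric exclusion with $g=0$, the inequality $R\geq0$ is implicit in Appendix A of \cite{ssep}. The infinitesimal version of \eqref{R} is the quantity that fixes the sign of the long range correlations in \cite{towards}.

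\section{The exact range of the criterion}\label{sharp}

In this section the mobility is scalar. We start with bulk driving.

\emph{The criterion $\delta^2\EP\ge0$ holds for all forcings, reservoirs and profiles if and only if $\chi=c\,e^{k\mu}$ for constants $c>0$ and $k$.}

For such mobilities $b=0$, which proves sufficiency. Conversely, suppose $\ell''(a_0)\ne0$. On $V=(0,1)$ take $u^s$ affine and nonconstant with values near $a_0$, and take $w$ small and nonzero. Then $\int b(u^s,w)\,\id x\ne0$. The forcing $g=(u^s)'+j/\sigma(u^s)$ makes $u^s$ stationary with any prescribed current $j$. In \eqref{two} the term $\|\nabla w\|^2$ does not depend on $j$, while $R$ is a nonzero multiple of $j$. So $\delta^2\EP<0$ for a suitable $j$.

Next let $g=0$, and fix $\mu_-<\mu_+$ in the range of $\mu$. For Lipschitz functions $y$ with $y(\mu_\pm)=0$, and with $a+y(a)$ in the range of $\mu$, define
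\begin{equation}\label{I}
I[y]=\int_{\mu_-}^{\mu_+}\frac{\sigma(a+y(a))}{\sigma(a)}\,y'(a)\,\big(1+y'(a)\big)\,\id a .
\end{equation}

\emph{The criterion holds for all profiles, in every dimension and container, and for all reservoirs with $\mu_-\le\bar\mu\le\mu_+$, if and only if $I\ge0$. The equivalence remains true when both sides are restricted to $|w|\le\varepsilon$ and $|y|\le\varepsilon$.}

For necessity take $V=(0,1)$ with boundary values $\mu_\mp$, and $w=y(u^s)$. Since $\sigma(u^s)(u^s)'=|J^s|$, the substitution $a=u^s(x)$ gives $\delta^2\EP=|J^s|\,I[y]$ for smooth $y$. Lipschitz $y$ follow by approximation in $H^1_0$.

For sufficiency, let $e=\sigma(u)\nabla w\cdot(\nabla w+\nabla u^s)$, so that $\delta^2\EP=\int e\,\id x$. Where $J^s=0$ we have $e\ge0$. Elsewhere we follow a flow line $\dot x=-J^s(x)$ that enters and leaves $V$ in finite time. Along it $a=u^s$ increases at rate $\dot a=\sigma(a)|\nabla u^s|^2$. This rate is bounded away from zero, because a zero of $J^s$ cannot be reached in finite time. So $w$ is a Lipschitz function $y(a)$ on the line, and it vanishes at both ends. From $\nabla w\cdot\nabla u^s=y'|\nabla u^s|^2$ we get $|\nabla w|^2\ge y'^2|\nabla u^s|^2$, and therefore
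\[
\int_{\rm line}e\,\id t\ \ge\ \int\frac{\sigma(a+y)}{\sigma(a)}\,y'(1+y')\,\id a=I[y]\ \ge\ 0 .
\]
Here $y$ is extended by zero to $[\mu_-,\mu_+]$. Appendix \ref{lines} shows that the integral of $e$ over $\{J^s\ne0\}$ is a positive superposition of such line integrals. That completes the proof.

For small disturbances the condition becomes spectral. By \eqref{div} and Poincar\'e's inequality,
\[
I[y]=\int\Big[\frac{\sigma(a+y)}{\sigma(a)}y'^2-b(a,y)\Big]\id a
=\int\Big[y'^2-\tfrac12\ell''y^2\Big]\id a+O\Big(\max|y|\int y'^2\,\id a\Big).
\]
Let $e_0$ be the lowest Dirichlet eigenvalue of
\begin{equation}\label{schr}
-\frac{\id^2}{\id a^2}-\frac12(\log\sigma)''(a)\qquad\text{on }[\mu_-,\mu_+] .
\end{equation}
If $e_0>0$, the quadratic form dominates a positive multiple of $\int y'^2\,\id a$. The criterion then holds for $|w|\le\varepsilon$, with an $\varepsilon>0$ that depends on neither the container nor the dimension. If $e_0<0$, it fails on an interval for arbitrarily small $w$.

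In the example \eqref{heat}, $a=-1/T$ and $\sigma=a^{-2}$. The zero energy equation $y''+y/a^2=0$ is solved by $|a|^{1/2}\sin\big(\frac{\sqrt3}2\log(a/\mu_-)\big)$. Hence $e_0$ changes sign at the temperature ratio
\[
T_+/T_-=e^{2\pi/\sqrt3}\approx37.6 .
\]
Beyond that ratio even infinitesimal disturbances of Fourier's law violate the criterion.

\section{Steady states as coordinates}\label{fam}

The remainder \eqref{R} is there because $u^s+\lambda$ is not stationary. We therefore shift only the reservoirs and let the bulk adjust. Assume (H). Appendix \ref{exist} proves the following.

\emph{For each $\lambda\in\mathbb R$ there is a unique steady state $u_\lambda$ with forcing $g$ and boundary values $\bar\mu+\lambda$. It is smooth in $(x,\lambda)$, the difference $u_\lambda-\lambda$ is uniformly bounded, and}
\begin{equation}\label{p}
p_\lambda(x)=\partial_\lambda u_\lambda(x)>0\ \text{ on }\bar V,\qquad p_\lambda=1\ \text{ on }\partial V .
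\end{equation}

We write $\rho_\lambda$, $F_\lambda$ and $J_\lambda$ for the corresponding density, force and current, so $\rho_0=\rho^s$. The static response $p_\lambda$ has extreme values
\[
p_-(\lambda)=\min_{\bar V}p_\lambda\le1,\qquad p_+(\lambda)=\max_{\bar V}p_\lambda\ge1 ,
\]
which are positive and continuous in $\lambda$.

At each $x$ the map $\lambda\mapsto\rho_\lambda(x)$ is increasing and reaches every density. Let $\Lambda(x,m)$ be its smooth inverse. It is the shift of the reservoirs that would make $m$ the steady density at $x$. A profile is now described by the field $\Lambda(x)=\Lambda(x,\rho(x))$, which vanishes on $\partial V$.

Differentiate $u(x)=u_{\Lambda(x)}(x)$, and use that $\rho$ and $\rho_{\Lambda(x)}$ have the same mobility at $x$. This gives
\begin{equation}\label{split}
F=F_\Lambda-p\,\nabla\Lambda,\qquad J=J_\Lambda-p\,\chi\nabla\Lambda .
\end{equation}
Here $F_\Lambda$, $J_\Lambda$ and $p$ stand for $F_\lambda(x)$, $J_\lambda(x)$ and $p_\lambda(x)$ evaluated at $\lambda=\Lambda(x)$. Every $J_\lambda$ is divergence free. So \eqref{div} with $X=h(\lambda)J_\lambda(x)$ yields the orthogonality
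\begin{equation}\label{orth}
\int h(\Lambda)\,J_\Lambda\cdot\nabla\Lambda\,\id x=0
\end{equation}
for every continuous function $h$.

For scalar mobility and $g=0$ the family is explicit. Let $\Theta'=\sigma$, and let $\langle\cdot\rangle_x$ be the average over $\partial V$ with the harmonic measure seen from $x$. Then $\Theta(u_\lambda)$ is harmonic, so that
\begin{equation}\label{harm}
\Theta(u_\lambda(x))=\langle\Theta(\bar\mu+\lambda)\rangle_x,\qquad
p_\lambda(x)=\frac{\langle\sigma(\bar\mu+\lambda)\rangle_x}{\sigma(u_\lambda(x))} .
\end{equation}

\section{$\caK$ as a Lyapunov functional}\label{lyap}

For a continuous weight $h\ge0$ define
\begin{equation}\label{K}
\psi_h(x,m)=\int_0^{\Lambda(x,m)}h(\lambda)\,\id\lambda,\qquad
\caK_h[\rho]=\int\id x\int_{\rho^s(x)}^{\rho(x)}\psi_h(x,m)\,\id m .
\end{equation}
Since $\psi_h$ is nondecreasing in $m$ and vanishes at $\rho^s(x)$, the functional $\caK_h$ is convex and non-negative. It is local in $\rho$ in the same sense as $\caG$. Along \eqref{dyn}, partial integration together with \eqref{split} and \eqref{orth} gives
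\begin{equation}\label{dK}
\frac{\id\caK_h}{\id t}=\int h(\Lambda)\,\nabla\Lambda\cdot J\,\id x=-\int h(\Lambda)\,p\,\nabla\Lambda\cdot\chi\nabla\Lambda\,\id x .
\end{equation}

We single out the weight $h=p_-$, and write $\psi$ and $\caK$ for that choice. Below, $\nabla\psi=p_-(\Lambda)\nabla\Lambda$ is the full gradient of $\psi(x,\rho(x))$. The potential $\psi$ takes over the role of $w$ in the definitions
\begin{equation}\label{new}
\EP^{\rm ex}_*=-\int J\cdot\nabla\psi\,\id x,\qquad
\EP^{\rm hk}_*=\int J\cdot(F+\nabla\psi)\,\id x .
\end{equation}
Our main result is the following.

\emph{Under {\rm(H)}, for all $g$ and $\bar\mu$ and for every profile, $\EP=\EP^{\rm hk}_*+\EP^{\rm ex}_*$ with}
\begin{align}
\EP^{\rm ex}_*&=-\frac{\id\caK}{\id t}=\int\frac{p_-(\Lambda)}{p}\,(J-J_\Lambda)\cdot(F-F_\Lambda)\,\id x\ \ge\ \|\nabla\psi\|^2,\label{ex}\\
\EP^{\rm hk}_*&\ge\|F+\nabla\psi\|^2 .\label{hk}
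\end{align}
\emph{The excess vanishes only at $\rho^s$. Every solution of \eqref{dyn} exists for all times, and $\caK[\rho_t]\le e^{-\gamma t}\caK[\rho_{t=0}]$ with the rate $\gamma>0$ given in \eqref{rate}.}

The equalities in \eqref{ex} are \eqref{dK} and \eqref{split}. They also give
\[
R_*:=\EP^{\rm ex}_*-\|\nabla\psi\|^2=\int p_-(\Lambda)\,\big[p-p_-(\Lambda)\big]\,\nabla\Lambda\cdot\chi\nabla\Lambda\,\id x\ \ge\ 0 .
\]
Writing $J=\chi(F+\nabla\psi)-\chi\nabla\psi$ in \eqref{new}, we find
\[
\EP^{\rm hk}_*=\|F+\nabla\psi\|^2-\int\nabla\psi\cdot\chi(F+\nabla\psi)\,\id x=\|F+\nabla\psi\|^2+R_* ,
\]
which proves \eqref{hk}. The structure is that of \eqref{two}, but the remainder now always has the good sign. The excess is zero only if $\Lambda$ is constant, hence zero.

For the decay, let $[\lambda_1,\lambda_2]\ni0$ be the initial range of $\Lambda$. Take $h$ zero on that interval and positive outside. Then $\caK_h$ starts at zero, and by \eqref{dK} it stays zero. So $\Lambda$ never leaves $[\lambda_1,\lambda_2]$, and the solution is global.

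On $\bar V\times[\lambda_1,\lambda_2]$, let $q$ be the minimum of $p_\lambda$, let $\sigma_0$ be the smallest eigenvalue of $\sigma(u_\lambda)$, and let $c$ be the maximum of $\partial_\lambda\rho_\lambda$. Let $\kappa$ be the lowest Dirichlet eigenvalue of the negative Laplacian in $V$. Since $|\psi|\le|\Lambda|$,
\[
\caK\le\frac c2\int\Lambda^2\,\id x,\qquad \EP^{\rm ex}_*\ge q^2\sigma_0\kappa\int\Lambda^2\,\id x .
\]
Hence $\id\caK/\id t\le-\gamma\caK$ with
\begin{equation}\label{rate}
\gamma=2\kappa\,q^2\sigma_0/c .
\end{equation}
On that range $\caK$ also dominates a positive multiple of $\int(\rho-\rho^s)^2\,\id x$, so the convergence holds in $L^2$. This ends the proof.

\medskip
The result contains that of \cite{mn}. If their condition holds for all profiles, then $u_\lambda=u^s+\lambda$ by Section \ref{rem}. It follows that $p=1$, $\psi=w$, $\caK=\caG$, and that \eqref{new} is the Glansdorff--Prigogine decomposition. For the zero range process the $\caK_h$ are the $\Phi$-entropies of \cite{blmv}.

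The weight $p_-$ is the largest one that keeps the house-keeping part non-negative. For a general $h$ that part would be
\[
\EP+\frac{\id\caK_h}{\id t}=\int\Big[F_\Lambda\cdot J_\Lambda-2p\,J_\Lambda\cdot\nabla\Lambda+p\,\big(p-h(\Lambda)\big)\nabla\Lambda\cdot\chi\nabla\Lambda\Big]\id x .
\]
If $h(\lambda_0)>p_-(\lambda_0)$, then $p-h<0$ near some $(x_0,\lambda_0)$ with $x_0\in V$. Take $\Lambda=\lambda_0$ near $x_0$, and add there an oscillation with small fixed amplitude and wave number $N$. The last term is negative and of order $N^2$, while the others are $O(N)$.

\section{Excess heat and the Clausius relation}\label{cl}

Now let the temperature $T$ and the data $\mu$, $\chi$, $g$, $\bar\mu$ depend smoothly on $\tau=\varepsilon t\in[0,1]$. The interval of densities is fixed and (H) holds for every $\tau$. We consider classical solutions. With $\EP=\int J\cdot F\,\id x$ measured in units of power, the balance for the local equilibrium entropy $S$ is \cite{mn,clau}
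\[
T\,\id S=\delta Q+\EP\,\id t ,
\]
where $\delta Q$ is the incoming heat. At each time we construct \eqref{new} from the instantaneous parameters, and we put $\delta Q^{\rm ex}=\delta Q+\EP_*^{\rm hk}\,\id t$.

\emph{For every protocol and every initial profile,}
\begin{equation}\label{clau}
S_{\rm fin}-S_{\rm in}-\int\frac{\delta Q^{\rm ex}}T=\int_0^{1/\varepsilon}\frac{\EP^{\rm ex}_*}{T}\,\id t\ \ge\ 0 .
\end{equation}
\emph{If the system starts in its steady state, the right-hand side is $O(\varepsilon)$ as $\varepsilon\downarrow0$, and the final profile tends in $L^2$ to the final steady state.}

Relation \eqref{clau} follows directly from the balance equation and \eqref{ex}. For the quasi-static limit, Appendix \ref{slow} shows that for small $\varepsilon$ the density stays in a fixed compact set. Consider $\caK_1$, the functional \eqref{K} with $h=1$. Its explicit $\tau$-derivative is
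\[
\int\id x\int_{\rho^s}^{\rho}\partial_\tau\Lambda(x,m)\,\id m ,
\]
because $\Lambda$ vanishes at the lower limit. This is bounded by $C\int|\Lambda|\,\id x$. From \eqref{dK} and the inequalities of Poincar\'e and Young, with positive constants independent of $\varepsilon$,
\[
\frac{\id\caK_1}{\id t}\le-2c_1\int|\nabla\Lambda|^2\,\id x+C\varepsilon\int|\Lambda|\,\id x\le-c_1\int|\nabla\Lambda|^2\,\id x+C'\varepsilon^2 .
\]
Initially $\caK_1=0$. Integrating up to time $1/\varepsilon$ shows that the final value of $\caK_1$ and $\iint|\nabla\Lambda|^2\,\id x\,\id t$ are both $O(\varepsilon)$. Since $\EP^{\rm ex}_*\le C\int|\nabla\Lambda|^2\,\id x$, both claims follow.

Nonperturbative Clausius relations with other subtractions are given in \cite{clau,bgjl}. The present one keeps the local form of \cite{mn} and needs only steady state data, computed once for each value of the parameters.

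\section{Bounds on the nonequilibrium free energy}\label{free}

We return to fixed parameters. In macroscopic fluctuation theory \cite{mft,towards} the nonequilibrium free energy is the least cost of creating a profile with an extra field $E$:
\begin{equation}\label{F}
\caF[\rho]=\inf\ \frac14\int_{-\infty}^0\|E_t\|^2\,\id t,\qquad \partial_t\hat\rho+\nabla\cdot\big[J(\hat\rho)+\chi(\hat\rho)E\big]=0 .
\end{equation}
We take the infimum over paths of profiles $\hat\rho$ that are smooth for $t<0$, stay in a compact set of densities, tend to $\rho^s$ in $L^2$ as $t\to-\infty$, and reach $\rho$ continuously at $t=0$. For us \eqref{F} is the definition. Its identification with the static large deviation functional is a separate, model dependent matter; see \cite{farfan} for exclusion processes.

\emph{Under {\rm(H)}, in any dimension and for any driving, every profile satisfies}
\begin{equation}\label{sand}
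\caK_{p_-}[\rho]\ \le\ \caF[\rho]\ \le\ \caK_{p_+}[\rho] .
\end{equation}

We follow the usual Hamilton--Jacobi comparison \cite{mft}. Along any path in \eqref{F}, by \eqref{ex},
\[
\frac{\id\caK}{\id t}=-\EP^{\rm ex}_*+\int\nabla\psi\cdot\chi E\,\id x\le-\EP^{\rm ex}_*+\|\nabla\psi\|^2+\frac14\|E\|^2\le\frac14\|E\|^2 .
\]
Integration in time gives the lower bound.

For the upper bound we construct a path. Starting from $\rho$, solve
\[
\partial_t\rho+\nabla\cdot J^\dagger=0,\qquad J^\dagger=J-2J_\Lambda=-J_\Lambda-p\,\chi\nabla\Lambda .
\]
This dynamics reverses all the steady currents $J_\lambda$ at once. Since $J_\Lambda$ is a smooth function of $x$ and $\rho(x)$, the equation is of the parabolic type in Section \ref{set}. By \eqref{orth} the sign of $J_\Lambda$ plays no role in \eqref{dK}. So \eqref{dK} holds unchanged, and as in Section \ref{lyap} the solution stays in a compact set of densities and converges to $\rho^s$. Its time reversal carries the current $-J^\dagger=J+2p\,\chi\nabla\Lambda$. It is thus admissible in \eqref{F} with $E=2p\nabla\Lambda$, and
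\[
\caF[\rho]\le\int_0^\infty\!\id t\int p^2\,\nabla\Lambda\cdot\chi\nabla\Lambda\,\id x
\le\int_0^\infty\!\id t\int p_+(\Lambda)\,p\,\nabla\Lambda\cdot\chi\nabla\Lambda\,\id x=\caK_{p_+}[\rho] .
\]
This proves \eqref{sand}.

\medskip
Because $w(x)=\int_0^{\Lambda(x)}p_\lambda(x)\,\id\lambda$, the functional $\caG$ lies between the same two bounds. Suppose $q_-\le p_\lambda(x)\le q_+$ for all $x$ and all $\lambda$ in the range of $\Lambda$. Then $\caF$ and $\caG$ both lie in $[q_-\caK_1,\,q_+\caK_1]$, so that
\begin{equation}\label{ratio}
\frac{q_-}{q_+}\,\caG[\rho]\le\caF[\rho]\le\frac{q_+}{q_-}\,\caG[\rho] .
\end{equation}
This is a nonperturbative form of the statement in \cite{mn} that $\caF$ and $\caG$ agree close to equilibrium.

For instance, take scalar mobility and $g=0$, and let $\Delta\mu=\max\bar\mu-\min\bar\mu$. From \eqref{b},
\[
\sigma(a)\,b(a,y)=\sigma(a+y)-\sigma(a)-\ell'(a)\big[\Theta(a+y)-\Theta(a)\big] .
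\]
Hence \eqref{harm} becomes
\begin{equation}\label{pb}
p_\lambda(x)-1=\big\langle b\big(u_\lambda(x),\,\bar\mu+\lambda-u_\lambda(x)\big)\big\rangle_x .
\end{equation}
The second argument of $b$ is at most $\Delta\mu$ in size. So $\caF=\caG\,[1+O((\Delta\mu)^2)]$, uniformly over containers and over profiles with values in a fixed compact set. The fluctuation need not be small.

The sign of the remainder \eqref{R} orders the two functionals: \emph{if $R\ge0$ for all profiles then $\caF\ge\caG$, and if $R\le0$ for all profiles then $\caF\le\caG$.}

The first claim is the proof of the lower bound above, with $w$ in place of $\psi$ and \eqref{two} in place of \eqref{ex}. For the second, run \eqref{dyn} from $\rho$ with the forcing $2\nabla u^s-g$. The current is then $-\chi(F^s+\nabla w)$ and the steady state is again $\rho^s$, to which the solution converges by Section \ref{lyap}. The reversed path has $E=2\nabla w$ and costs $\int_0^\infty\|\nabla w\|^2\,\id t$. Along the solution, $-\id\caG/\id t=\|\nabla w\|^2-R\ge\|\nabla w\|^2$. So the cost is at most $\caG[\rho]$.

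Finally, consider symmetric exclusion with $g=0$. \emph{In every dimension and container, and for all reservoirs,}
\begin{equation}\label{ssep}
\caG[\rho]\ \le\ \caF[\rho]\ \le\ \cosh^2\!\Big(\frac{\Delta\mu}4\Big)\,\caG[\rho] .
\end{equation}
The left inequality is known \cite{dls,ssep}. It follows here because $\sigma=1/(4\cosh^2(u/2))$ is log-concave. For the same reason \eqref{pb} gives $p_\lambda\le1$.

To bound $p_\lambda$ from below, let $\alpha\le\beta$ be the extreme boundary densities after the shift by $\lambda$. For $n\in[\alpha,\beta]$,
\[
n(1-n)\ge\alpha\beta\,(1-n)+(1-\alpha)(1-\beta)\,n ,
\]
since the difference is $(n-\alpha)(\beta-n)$. The harmonic average of the boundary density is $m=\rho_\lambda(x)$. So \eqref{harm} and the Cauchy--Schwarz inequality give
\begin{align*}
p_\lambda(x)&\ge\frac{\alpha\beta}m+\frac{(1-\alpha)(1-\beta)}{1-m}\ge\Big(\sqrt{\alpha\beta}+\sqrt{(1-\alpha)(1-\beta)}\Big)^2\\
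&=\frac{1+\cosh\nu}{\cosh(\Delta\mu/2)+\cosh\nu}\ \ge\ \frac1{\cosh^2(\Delta\mu/4)} ,
\end{align*}
where $\nu=[\mu(\alpha)+\mu(\beta)]/2$. Now \eqref{ratio} yields the right inequality in \eqref{ssep}. For reservoir densities between $1/4$ and $3/4$ it reads $\caF\le\frac43\caG$. The exact solution \cite{dls} is one-dimensional, and we know of no earlier upper bound of this kind for general containers.

\section{Conclusions}

For a single diffusing field, the Glansdorff--Prigogine criterion fails far from equilibrium because a uniformly shifted steady state is no longer steady. Using the true steady states of shifted reservoirs restores a positive excess, a positive house-keeping part, a local Lyapunov functional and a Clausius relation. The spatial variation of the static response $p_\lambda$ bounds how far the nonequilibrium free energy is from being local.

The restriction to one field cannot simply be dropped. On $[0,1]$ take two components with $u=\rho-\rho^0$ for a constant vector $\rho^0$, boundary values $u=0$, forcing $g=(\omega,0)$, and the symmetric mobility
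\[
\chi=\begin{pmatrix}1-u_2&u_1\\u_1&1\end{pmatrix},
\]
which is positive near $u=0$. For $z=u_1+iu_2$, the linearization around the steady state $u=0$ is $\partial_tz=\partial_x^2z-i\omega\,\partial_xz$. The mode $e^{i\omega x/2}\sin\pi x$ grows at rate $\omega^2/4-\pi^2$. So for $\omega>2\pi$ the steady state is linearly unstable, despite a convex free energy and Onsager symmetry.

\appendix

\section{The family of steady states}\label{exist}

We use the maximum principles and the Fredholm, De Giorgi--Nash and Schauder theory for linear elliptic equations \cite{gt}.

\emph{A linear fact.} Let $Lz=\nabla\cdot(A\nabla z-Bz)$ with smooth coefficients and $A$ symmetric and positive definite. The adjoint $L^*=\nabla\cdot A\nabla+B\cdot\nabla$ has no zeroth order term. So for smooth $f\ge0$ the problem $L^*\zeta=-f$, $\zeta|_{\partial V}=0$, has a solution $\zeta\ge0$. It satisfies $n\cdot A\nabla\zeta\le0$ on $\partial V$, where $n$ is the outward normal. If $Lz=0$, Green's formula gives
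\[
\int zf\,\id x=-\oint_{\partial V}z\;n\cdot A\nabla\zeta\,\id\Sigma .
\]
Hence zero boundary values force $z=0$, and by the Fredholm alternative the Dirichlet problem for $L$ is uniquely solvable. Positive boundary values force $z\ge0$, and then $z>0$ by the strong maximum principle.

\emph{Existence.} Let $\tilde\sigma$ equal $\sigma$ on $[-N,N]$ and be continued by constants outside. Map $v\in L^2$ to the weak solution $u$ of $\nabla\cdot[\tilde\sigma(v)(\nabla u-g)]=0$ with boundary values $\bar\mu+\lambda$. This map is continuous on $L^2$ and its range is bounded in $H^1$. By Schauder's theorem it has a fixed point $u$.

Let $s(u)$ be the smallest eigenvalue of $\tilde\sigma(u)$. By (H), $1\le\tilde\sigma/s\le M$ with $M$ independent of $N$. For $k\ge\max\bar\mu+\lambda$, test the equation with $\int_k^{\max(u,k)}\id v/s(v)$. With $V_k=\{u>k\}$ this gives
\[
\int_{V_k}\nabla u\cdot\frac{\tilde\sigma}{s}\,(\nabla u-g)\,\id x=0,\qquad\text{so}\qquad\int_{V_k}|\nabla u|^2\,\id x\le M\max|g|^2\,|V_k|
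\]
by the Cauchy--Schwarz inequality. Sobolev's inequality with an exponent $r>2$ then yields
\[
(k'-k)^r\,|V_{k'}|\le C\,|V_k|^{r/2}\qquad\text{for }k'>k .
\]
Since $r/2>1$, Stampacchia's iteration lemma \cite{ks} gives $u\le\max\bar\mu+\lambda+C'$, with $C'$ independent of $N$ and $\lambda$. The lower bound is obtained in the same way. For large $N$ the truncation is therefore inactive, and $u-\lambda$ is bounded uniformly in $\lambda$. The solution is H\"older continuous on $\bar V$ by the De Giorgi--Nash theorem, and then smooth by Schauder estimates.

\emph{Uniqueness and monotonicity.} The difference $z=u-\tilde u$ of two steady states solves $Lz=0$ with
\[
A=\sigma(u),\qquad B=\int_0^1\sigma'(\tilde u+\theta z)\,\id\theta\;(g-\nabla\tilde u) .
\]
So the steady state is unique. The linearization at $u_\lambda$ has the same form, with $A=\sigma(u_\lambda)$ and $B=\sigma'(u_\lambda)F_\lambda$, and is thus invertible. The implicit function theorem in H\"older spaces gives smooth dependence on $\lambda$, and on the parameter $\tau$ of Section \ref{cl}. Finally $Lp_\lambda=0$ with boundary value $1$, which proves \eqref{p}.

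\section{Integration along flow lines}\label{lines}

Take $g=0$ and a scalar mobility. Let $\phi_t$ be the flow of $-J^s$ inside $V$, and let $(t_-(x),t_+(x))$ be the maximal time interval for the orbit of $x$. The flow preserves volume, and $u^s$ strictly increases along it on $\Omega=\{J^s\ne0\}$.

The set $W=\{t_+=\infty\}$ is mapped injectively into itself by $\phi_1$. Its volume is finite, so $\phi_1W=W$ up to a null set. Therefore $\int_W(u^s\circ\phi_1-u^s)\,\id x=0$, which forces $|W\cap\Omega|=0$. The same holds for $\{t_-=-\infty\}$. So almost every point of $\Omega$ lies on a line that joins two boundary points in a finite time $\theta(x)=t_+(x)-t_-(x)$.

On the set of pairs $(x,t)$ with such $x$ and $t_-(x)<t<t_+(x)$, the map $(x,t)\mapsto(\phi_tx,-t)$ is a volume preserving involution that leaves $\theta$ unchanged. Hence for bounded measurable $e$,
\[
\int_\Omega e\,\id x=\int_\Omega\frac{\id x}{\theta(x)}\int_{t_-(x)}^{t_+(x)}e(\phi_tx)\,\id t .
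\]
This is the superposition used in Section \ref{sharp}. It is an elementary case of the decomposition of a solenoidal field into curves \cite{smirnov}.

\section{Confinement under slow driving}\label{slow}

Write $\mathcal N_\tau(\rho)=\nabla\cdot J(\rho)$ at parameter $\tau$, and let $\rho_{\lambda,\tau}$ be the family of Section \ref{fam}. By Appendix \ref{exist} there is a smooth $z_\tau$, zero on $\partial V$, which the linearization of $\mathcal N_\tau$ at $\rho_{1,\tau}$ maps to the constant $1$. Put $v_\tau=\rho_{1,\tau}+\eta z_\tau$. For a fixed small $\eta>0$ and all $\tau\in[0,1]$,
\[
\mathcal N_\tau(v_\tau)=\eta+O(\eta^2)\ge\eta/2,\qquad v_\tau>\rho_{0,\tau}\ \text{ on }\bar V .
\]
A solution started at $\rho_{0,0}$ is thus strictly below $v_{\varepsilon t}$ initially and on the boundary.

At a first point of contact, $\rho$ and $v$ have the same value and gradient, and the Hessian of $\rho-v$ is negative semidefinite. Hence $\partial_t\rho=-\mathcal N(\rho)\le-\mathcal N(v)\le-\eta/2$. But a first contact also requires $\partial_t\rho\ge\partial_tv\ge-C\varepsilon$. For small $\varepsilon$ this is impossible. A lower barrier is built from $\rho_{-1,\tau}$ in the same way.

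\end{document}
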